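\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\prf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{{\hfill $\Box$}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\numberwithin{equation}{section}

\begin{document}

\title{Translation-Invariant Noncommutative Field Theory\\ beyond Perturbation Theory:\\
the $\phi^{\star4}$ Model in Three Dimensions}
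\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the translation-invariant real $\phi^{\star 4}$ theory on the product of a Moyal plane and a time axis, for every positive coupling and every mass, with no ultraviolet cutoff and in infinite volume. Because of UV/IR mixing, the Feynman graphs of this model cannot be renormalized by local counterterms. We show that a local mass counterterm nevertheless makes the cutoff measures tight, and that all their limits are translation invariant, reflection positive and non-Gaussian. We also prove that UV/IR mixing holds beyond perturbation theory. The response to a strong source of long wavelength is given by the one-loop infrared pole at every coupling, and there is no spontaneous magnetization at any value of the mass.
\end{abstract}

\section{Introduction}

Quantum field theory on Moyal space is the simplest setting in which one can ask what becomes of renormalization when the coordinates of space do not commute \cite{DN}. Its perturbation series is indexed by ribbon graphs, and the behavior of an amplitude depends on the topology of its graph \cite{Filk,CR}. Krajewski, Rivasseau, Tanasa and Wang \cite{KRTW} made this dependence explicit for translation-invariant theories, by expressing the noncommutative Symanzik polynomials through the Bollob\'as-Riordan polynomial.

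These polynomials display the main difficulty of the subject. When the external legs of a graph enter different faces, an ultraviolet divergence is replaced by a singularity at small external momentum. Repeated insertions of such a graph produce infrared divergences which no local counterterm removes. This is the UV/IR mixing of Minwalla, Van Raamsdonk and Seiberg \cite{MVS}. It affects the model called ``naive'' in \cite{KRTW}, which has the ordinary propagator and the Moyal quartic vertex, in three as well as in four dimensions.

The usual response is to change the theory. Grosse and Wulkenhaar \cite{GW} add a harmonic potential, which breaks translation invariance. Their model at the self-dual point has been constructed in two dimensions \cite{Wang,SWW}, and its planar sector has been solved in four \cite{GHW}. Gurau, Magnen, Rivasseau and Tanasa \cite{GMRT} keep translation invariance and add to the action a nonlocal term, singular at zero momentum. They prove renormalizability at every order. One can also change the rules of quantization, see for instance \cite{HM}.

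This leaves open whether the naive model is inconsistent or whether only its perturbation series is. There are physical arguments for the second answer. The singular insertions can be resummed \cite{MVS,GP}. A self-consistent Hartree approximation led Gubser and Sondhi \cite{GS} to predict that uniform order gives way to stripes. Bietenholz, Hofheinz and Nishimura \cite{BHN} simulated the model with two noncommuting space coordinates and an ordinary time, and found evidence for a continuum limit with an infrared-singular dispersion relation. We know of no proof of these predictions, and of no non-perturbative construction of a translation-invariant scalar theory with UV/IR mixing.

In this paper we prove that the model of \cite{BHN} exists, at all couplings and with only a local mass counterterm. Its limit measures are reflection positive, so they define a Hilbert space and a positive Hamiltonian, and they are not Gaussian. We then show that UV/IR mixing is a property of the full theory. A term of the type introduced by hand in \cite{GMRT} is generated by the interaction, and its coefficient, measured by the response to a source, is the one-loop coefficient. It prevents spontaneous magnetization however negative the squared mass is. This is in contrast with the commutative $\phi^4_3$ theory \cite{FSS}.

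Setting the Moyal phases to one would give back $\phi^4_3$, whose stability is due to Glimm and Jaffe \cite{GJ73}. Its constructions rely on the locality of the interaction. This is not available here, since a mode of momentum $k$ interacts over a distance of order $\theta|k|$. We start from the variational method of Barashkov and Gubinelli \cite{BG}, from which we take the two changes of drift in Section \ref{secstab}. We add three ingredients. The non-planar tadpole is moved into the propagator, as in \cite{GS,GP}. All norms are noncommutative $L^r$ norms per unit volume, so that nothing has to be localized. Finally, each marginal term at momentum scale $2^j$ is conditioned on the field below the scale $2^{3j/5}$. This replaces the paraproduct and commutator estimates of \cite{BG} by H\"older's inequality and the study of one family of two-loop graphs. The idea of detecting the interaction in the four-point function at high momentum comes from Gubinelli and Hofmanov\'a \cite{GH}.

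Our results have limits. They concern three dimensions, and the four-dimensional model is not treated. The continuum measures are obtained along subsequences, and we control their moments only up to order four.

The paper is organized as follows. Section \ref{secmodel} defines the model and states the two theorems. Section \ref{secnorms} contains three inequalities for noncommutative norms. Section \ref{sectwo} treats the divergent two-point graphs. Section \ref{secstab} proves stability uniformly in the cutoff and the volume, and Section \ref{seclim} deduces the theorems.

\section{The Naive Model in Three Dimensions}\label{secmodel}

\subsection{Moyal product, notations}

We write $x=(x_0,\bx)$ and $p=(p_0,\bp)$ for points and momenta of $\R\times\R^2$, and $\bp\wedge\bq=p_1q_2-p_2q_1$. On the torus $(\R/L{\mathbb Z})^3$ a function is written $f=\sum_p\hat f(p)e_p$, where $e_p(x)=e^{ip\cdot x}$ and $p\in(2\pi/L){\mathbb Z}^3$. We put
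\[
\tau(f)=L^{-3}\int f(x)\,dx,\qquad \int_p=L^{-3}\sum_p .
\]
A function of $p$ is identified with the corresponding Fourier multiplier. The centered Gaussian measure $\mu_D$ with covariance $D(p)$ is defined by $\E\,\hat\phi(p)\hat\phi(q)=L^{-3}D(p)\delta_{p+q,0}$.

For $\theta>0$ the Moyal product is
\begin{equation}\label{moyal}
e_p\star e_q=e^{\frac i2\theta\,\bp\wedge\bq}\,e_{p+q}.
\end{equation}
It is associative and local in time. Complex conjugation is an involution for which every $e_p$ is unitary. We have $\tau(f\star g)=\tau(fg)$, so $\tau$ is a faithful tracial state. Note that
\begin{equation}\label{conj}
e_k\star e_p\star e_{-k}=e^{i\theta\,\bk\wedge\bp}\,e_p .
\end{equation}

\subsection{The cutoff measures}

Fix a smooth radial function $\chi\ge0$ on $\R^2$, supported in the unit disk, with $\chi(0)=1$ and with nonnegative Fourier transform. The normalized convolution square of a bump function is an example. Then $\chi\le1$. The cutoff propagator is
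\[
D(p)=\frac{\chi(\bp/\Lambda)}{p^2+1}.
\]
The cutoffs are always assumed to satisfy
\begin{equation}\label{adm}
\Lambda\ge2,\qquad L\ge\max(2\pi,\,8\theta\Lambda).
\end{equation}
Thus the box is larger than the range of the interaction. One may take $L$ proportional to $\Lambda$, or let it grow as fast as one likes.

\begin{definition}
For $\lambda>0$ and $m^2\in\R$, the naive model with cutoffs is the probability measure
\begin{equation}\label{model}
d\nu_{\Lambda,L}(\phi)\propto\exp\Big(-\int\Big[\frac\lambda4\,\phi\star\phi\star\phi\star\phi+\frac12\big(m^2-1-2\lambda\sigma+\lambda^2\gamma\big)\phi^2\Big]dx\Big)\,d\mu_D(\phi),
\end{equation}
where
\[
\sigma=\int_kD(k),\qquad \gamma=\int_{k_1,k_2}D(k_1)D(k_2)D(k_1+k_2).
\]
\end{definition}

Under $\mu_D$ the field has finitely many spatial modes, each continuous in time. The quartic term is the integral of $(\phi\star\phi)^2$, so by the Cauchy-Schwarz inequality the exponent is bounded above. Hence \eqref{model} is well defined. We regard it as a measure on ${\cal S}'(\R^3)$ by periodic extension.

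Throughout, $A\les B$ and $A=O(B)$ mean that $|A|\le cB$ with a constant $c$ which may depend on $\lambda,\theta,m^2,\chi$ and on fixed exponents and test functions. It never depends on the cutoffs, on a scale index or on a source.

\subsection{The perturbative picture}

This subsection is only motivation. Apart from vacuum graphs, the superficially divergent graphs are the tadpoles and the sunsets. Those which are planar with one broken face give the constants $\sigma$, of order $\Lambda$, and $\gamma$, of order $\log\Lambda$. They are the only ones subtracted in \eqref{model}. The sunsets of genus one are finite, because of the term $\theta^2/4$ in their first Symanzik polynomial \cite{KRTW}.

There remain the graphs with two broken faces. The sunsets of this type behave as $\log(1/|\bp|)$. The tadpole of this type, usually called non-planar, has the parametric representation
\begin{equation}\label{sigmainf}
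\Sigma_\infty(\bp)=\int_0^\infty\frac{d\alpha}{(4\pi\alpha)^{3/2}}\,e^{-\alpha-\theta^2\bp^2/4\alpha}=\frac{e^{-\theta|\bp|}}{4\pi\theta|\bp|}.
\end{equation}
A line carrying $n$ such tadpoles produces $\int d^2\bp\,|\bp|^{-n}$, which diverges at the origin for $n\ge2$. So divergent graphs remain in the smeared two-point function from order $\lambda^2$ on.

\subsection{Main results}

The spectral measure $S$ of a translation-invariant measure $\nu$ on ${\cal S}'(\R^3)$ is the even positive measure such that $\int\phi(\xi)^2d\nu=\int|\hat\xi|^2dS$ for real test functions $\xi$. Here $\hat\xi(p)=\int\xi(x)e^{-ip\cdot x}dx$.

\begin{theorem}[Existence]\label{thmA}
Let $\lambda>0$, $\theta>0$ and $m^2\in\R$. The measures $\nu_{\Lambda,L}$ form a tight family on ${\cal S}'(\R^3)$. Every limit $\nu$ along a sequence with $\Lambda\to\infty$, hence $L\to\infty$, has the following properties.
\begin{enumerate}
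\item[(a)] It is invariant under translations, time reflection and $\phi\to-\phi$, and it is reflection positive in time. The quantity $(\int\phi(\xi)^4d\nu)^{1/4}$ is bounded by a Schwartz seminorm of $\xi$.
\item[(b)] Its spectral measure $S$ differs from the free one, $(2\pi)^{-3}d^3p/(p^2+1)$, by a finite signed measure.
\item[(c)] It is not Gaussian.
\item[(d)] For $s\ge1$,
\begin{equation}\label{irb}
\int_{|p|\le s}\frac{dS(p)}{|\bp|}\les s .
\end{equation}
In particular $S$ gives no weight to the line $\bp=0$, and there is no spontaneous magnetization: for Schwartz functions $\xi_0,\xi_1$ and $\xi^{(s)}(x)=\xi_0(x_0)s^{-2}\xi_1(\bx/s)$, one has $\int\phi(\xi^{(s)})^2d\nu=o(1/s)$ as $s\to\infty$.
\end{enumerate}
\end{theorem}

By (a) and the Osterwalder-Schrader construction \cite[Chapter 6]{GJ}, $\nu$ defines a Hilbert space, a nonnegative Hamiltonian and a unitary representation of the space translations.

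The second theorem identifies the infrared singularity. For a lattice momentum $\bq$, define the pressure of a static source by
\[
P_{\Lambda,L}(b,\bq)=L^{-3}\log\int\exp\Big(b\int\cos(\bq\cdot\bx)\,\phi(x)\,dx\Big)\,d\nu_{\Lambda,L}(\phi).
\]
For a Gaussian field with propagator $G$, and $\bq\ne0$, this would be $b^2G(0,\bq)/4$.

\begin{theorem}[UV/IR mixing]\label{thmB}
Let $\lambda>0$, $\theta>0$, $m^2\in\R$ and $0<|\bq|\le1/2$. Let $\Lambda_n\to\infty$, and let $\bq_n\in(2\pi/L_n){\mathbb Z}^2$ tend to $\bq$. Then for all real $b$
\begin{equation}\label{resp}
\limsup_{n\to\infty}\Big|P_{\Lambda_n,L_n}(b,\bq_n)-\frac{\pi\theta}{\lambda}\,|\bq|\,b^2\Big|\les1+b^2|\bq|^2\log\frac1{|\bq|}+b^4|\bq|^4 .
\end{equation}
For a uniform source, $0\le P_{\Lambda,L}(b,0)\les|b|\Lambda^{-1/2}$ when $|b|\le\Lambda^{1/2}$.
\end{theorem}

As $\bq\to0$, the right side of \eqref{resp} is negligible compared with $|\bq|b^2$ in the whole range $|\bq|^{-1/2}\ll|b|\ll|\bq|^{-3/2}$. There the interacting theory responds like a Gaussian field with inverse propagator $\lambda/(4\pi\theta|\bq|)$. This is the pole of the one-loop graph \eqref{sigmainf}, with no correction at any coupling or mass. A fixed uniform source does not change the pressure at all in the continuum limit.

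\section{Noncommutative Norms}\label{secnorms}

From now on all products and powers of fields are Moyal products, and we omit the star. For a random trigonometric polynomial $F$ we set
\[
\|F\|_r=\big(\E\,\tau(|F|^r)\big)^{1/r},\qquad \la F,G\ra=\E\,\tau(\bar FG),
\]
where $|F|=(\bar FF)^{1/2}$ is taken in the von Neumann algebra generated by the $e_p$. These norms increase with $r$ and are invariant under translations and under multiplication by $e_q$. They satisfy H\"older's inequality $\|FG\|_r\le\|F\|_{r'}\|G\|_{r''}$ for $1/r=1/r'+1/r''$, and $\log\|F\|_r$ is convex in $1/r$ \cite{PX}. The norm $\|\cdot\|_2$ is the usual one, so bounded multipliers act boundedly on it.

\subsection{Momentum shells}

Let $\Delta_0$ be the indicator function of $|p|_\infty\le1$, and for $j\ge1$ let $\Delta_j$ be that of $2^{j-1}<|p|_\infty\le2^j$. We write $F_j=\Delta_jF$. The notations $\Delta_{\le j}$, $F_{\le j}$, $F_{<j}$ have the obvious meaning, with $F_{\le-1}=0$.

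\begin{lemma}\label{riesz}
$\|F_{\le j}\|_4\les\|F\|_4$.
\end{lemma}

\prf
This is the classical argument of M. Riesz. Let $F$ be real and fix a coordinate $p_a$. The projection on $p_a=0$ is an average of translations, hence a contraction. Let $g$ be $F$ minus this projection. Twice the projection of $F$ on $p_a>0$ has the form $g+ih$ with $h$ real, and $\tau((g+ih)^4)=0$. The real part of this identity is
\[
\tau(g^4)+\tau(h^4)=4\tau(g^2h^2)+2\tau(ghgh).
\]
Hence $\|h\|_4^2\le6\|g\|_4^2$, and the projection on $p_a>0$ is bounded. Complex $F$ is split into real and imaginary parts. Multiplication by a unitary $e_q$ moves the boundary of the half-space, and a cube is an intersection of six half-spaces.
\qed

\subsection{Polynomials in a Gaussian field}

Let $B(t)$ be a Brownian motion in the space of real trigonometric polynomials with $|p|_\infty\le2^N$, normalized by $\E\,d\hat B(p)\,d\hat B(q)=L^{-3}\delta_{p+q,0}\,dt$. A field $F=F[B]$ has \emph{degree $n$} if its Fourier coefficients are sums of multiple Wiener integrals of order at most $n$. It has \emph{momentum $q$} if
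\[
F[B(\cdot+y)](x)=e^{-iq\cdot y}F[B](x+y)\qquad\hbox{for all }y.
\]
For instance $B(t)$ has momentum $0$ and $e_q$ has momentum $q$. Momenta add under products and are unchanged by multipliers.

\begin{lemma}\label{hyper}
For each $r<\infty$ there is a constant $c_r$, depending only on $r$, such that $\|F\|_r\le c_r^{n+1}\|F\|_2$ for every $F$ of degree $n$ and definite momentum.
\end{lemma}

\prf
We may take $r$ even. We multiply by $e_{-q}$, take real and imaginary parts, and project on each Wiener chaos. It then suffices to treat a real field of the form
\[
\hat F(p)=\sum_{k_1+\dots+k_n=p}\ \int_{t_1<\dots<t_n}\kappa(k,t)\,d\hat B(k_1,t_1)\cdots d\hat B(k_n,t_n).
\]
Let $\tilde F$ be the real field with kernel $|\kappa|$. Wick's theorem writes $\E\,\tau(F^r)$ as a sum of integrals of products of kernels, with nonnegative weights and Moyal phases. Taking absolute values bounds it by the $r$-th moment of the real random variable $\tilde F(0)$. By Nelson's inequality \cite[Theorem 5.10]{Ja} this moment is at most $(r-1)^{nr/2}(\E\,\tilde F(0)^2)^{r/2}$. Finally $\E\,\tilde F(0)^2=\|F\|_2^2$ by the It\^o isometry.
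\qed

\subsection{Return to ordinary norms}

\begin{lemma}\label{berezin}
Let $g$ be a real trigonometric polynomial and $q=(0,\bq)$ a lattice momentum. Put $g^{\bq}=\sum_pe^{-\theta|\bp-\bq|^2/4}\hat g(p)e_p$. Then, with the pointwise absolute value on the left,
\[
L^{-3}\int|g^{\bq}(x)|^4dx\le\tau(g^4).
\]
\end{lemma}

\prf
The functional $\omega_x(e_p)=e^{-\theta|\bp|^2/4}e^{ip\cdot x}$ is a state for the product \eqref{moyal}, namely the expectation in the coherent state centered at $\bx$, at time $x_0$. Its average over $x$ is $\tau$. Two applications of the Cauchy-Schwarz inequality give
\[
|\omega_x(g\,e_{-q})|^4\le\omega_x(g^2)^2\le\omega_x(g^4).
\]
By \eqref{moyal}, $x\mapsto|\omega_x(g\,e_{-q})|$ is a translate of $x\mapsto|g^{\bq}(x)|$. It remains to average over $x$.
\qed

\section{The Two-Point Graphs}\label{sectwo}

\subsection{The non-planar tadpole}

With cutoffs the non-planar tadpole is $\Sigma(\bp)=\int_kD(k)\cos(\theta\,\bk\wedge\bp)$. We only use it for $|\bp|\le\Lambda$.

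\begin{lemma}\label{tad}
For $|\bp|\le\Lambda$ we have $\Sigma(\bp)\ge0$ and
\begin{equation}\label{tadb}
\Sigma(\bp)\les\frac1{|\bp|+\Lambda^{-1}}\les1+\Sigma(\bp).
\end{equation}
As $\Lambda\to\infty$, $\Sigma$ tends to $\Sigma_\infty$ locally uniformly on $\bp\neq0$.
\end{lemma}

\prf
Let $G(x)=e^{-|x|}/4\pi|x|$, and let $\eta_\Lambda=\Lambda^2\eta(\Lambda\,\cdot)$ be the inverse Fourier transform of $\chi(\cdot/\Lambda)$. The function $\eta$ is a Schwartz probability density on $\R^2$ with $\eta(0)>0$. Let $G_\Lambda\ge0$ be the convolution of $G$ with $\eta_\Lambda$ in the space variables. By Poisson summation,
\[
\Sigma(\bp)=\sum_{n\in{\mathbb Z}^3}G_\Lambda(y+Ln),\qquad y=(0,\theta p_2,-\theta p_1),\qquad |y|\le L/8 .
\]
We have $G_\Lambda(x)\les(|x|+\Lambda^{-1})^{-1}(1+|x|)^{-4}$. Indeed $G_\Lambda\les\Lambda$ everywhere. For $|x|\ge\Lambda^{-1}$, the part of $\eta_\Lambda$ within distance $|x|/2$ of the origin contributes $O(e^{-|x|/2}/|x|)$, and the rest contributes $O(\Lambda(\Lambda|x|)^{-5})$. This gives the first inequality, and shows that the terms $n\ne0$ disappear as $L\to\infty$. The term $n=0$ tends to $G(y)=\Sigma_\infty(\bp)$. For the second inequality we may assume $|\bp|\le1$, and we keep only the term $n=0$ and the part of $\eta_\Lambda$ within distance $\Lambda^{-1}$ of the origin.
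\qed

The lattice spacing is at most $1$, and $\Lambda L^{-2}\les1$ by \eqref{adm}. Comparing sums with integrals, we deduce from \eqref{tadb}
\begin{equation}\label{sums}
\int_k\Delta_{\le j}D\les\min(2^j,\Lambda),\qquad \int_k\Delta_j\Sigma D\les1 .
\end{equation}

\begin{definition}
The resummed propagator is $C=D/(1+\lambda\Sigma D)$.
\end{definition}

Without cutoffs it is $(p^2+1+\lambda\Sigma_\infty(\bp))^{-1}$, the three-dimensional analog of the propagator of \cite{GMRT}. Its properties are
\begin{equation}\label{Cprop}
0\le C\le D,\qquad (1+\Sigma)\,C\les1,\qquad \int_k(D-C)\le\lambda\int_k\Sigma D^2\les1 .
\end{equation}

For any covariance $C'$, the sum of the three tadpoles is the multiplier
\[
T[C'](p)=\int_kC'(k)\big(2+\cos(\theta\,\bk\wedge\bp)\big),\qquad |T[C']|\le3\int_kC' .
\]
By \eqref{conj}, the Wick ordering of $\tau(\phi^4)$ with respect to $C'$ is $\tau(\phi^4)-2\tau(\phi\,T[C']\phi)$, up to a constant. Now $T[D]=2\sigma+\Sigma$, and $d\mu_C$ is proportional to $\exp(-\frac\lambda2L^3\tau(\phi\Sigma\phi))\,d\mu_D$. Therefore $d\nu_{\Lambda,L}\propto e^{-L^3V}d\mu_C$ with
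\begin{equation}\label{V}
V(\phi)=\frac\lambda4\Big[\tau(\phi^4)-2\tau(\phi\,T[C]\phi)\Big]+\frac12\tau\big(\phi\,(R+\lambda^2\gamma)\phi\big),
\end{equation}
where $R=m^2-1+\lambda(T[C]-T[D])$. By \eqref{Cprop}, $|R|\les1$. This is an identity, and the model has not been changed.

\subsection{The sunsets}

The symmetrized vertex $v$ is defined by
\[
\sum_{\pi\in{\mathfrak S}_3}e_{k_{\pi(1)}}e_{k_{\pi(2)}}e_{k_{\pi(3)}}=v(k_1,k_2,k_3)\,e_{k_1+k_2+k_3}.
\]
By \eqref{moyal}, $|v|^2$ equals $6$ plus thirty terms of the form
\begin{equation}\label{phases}
\exp i\theta\big(\epsilon_1\,\bk_1\wedge\bk_2+\epsilon_2\,\bk_1\wedge\bk_3+\epsilon_3\,\bk_2\wedge\bk_3\big),\qquad \epsilon_a\in\{0,\pm1\}\hbox{ not all zero}.
\end{equation}

For $t\in[j,j+1]$ let $\Pi_t=\Delta_{<j}+(t-j)\Delta_j$. To each scale $j$ we attach the lower scale
\[
i=i(j)=\lceil3j/5\rceil-1<j ,
\]
and for $t\in[j,j+1]$ we put $C'_t=C(\Pi_t-\Delta_{\le i})$. The planar sunset and the sum of all sunsets at scale $j$ are
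\begin{align*}
\gamma_j&=3\int_j^{j+1}dt\int_{k_1,k_2}(D\Pi_t)(k_1)\,(D\Pi_t)(k_2)\,(D\Delta_j)(k_1+k_2),\\
\Gamma_j(p)&=\frac12\int_j^{j+1}dt\int_{k_1,k_2}|v(k_1,k_2,p)|^2\,C'_t(k_1)\,C'_t(k_2)\,(C\Delta_j)(k_1+k_2+p).
\end{align*}
The integrand of $\gamma_j$ is the $t$-derivative of the sunset with three propagators $D\Pi_t$, so $\sum_j\gamma_j=\gamma$. By \eqref{sums},
\begin{equation}\label{gtriv}
\gamma_j+\Gamma_j(p)\les\min(1,\Lambda^24^{-j}).
\end{equation}

\begin{lemma}\label{sunset}
Let $\ell(\bp)=\log\big(2+(|\bp|+\Lambda^{-1})^{-1}\big)$. For $|\bp|\le\Lambda$,
\[
\sum_{j\ge0}\big|\gamma_j-\Gamma_j(p)\big|\,\Delta_{\le i(j)}(p)\les\ell(\bp).
\]
\end{lemma}

\prf
By \eqref{gtriv} we may assume that $2^j\le\Lambda$ and that $j$ exceeds a fixed constant. Put $H=2^{1+3j/5}$, so that $|p|\le H$. In all the sums below, $k_1$ and $k_2$ are $O(2^j)$ and $k_1+k_2$ is of order $2^j$. Hence at least two of the three momenta are of order $2^j$, and we have the following rule.
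\begin{itemize}
\item[$(*)$] If one of the three propagators is replaced by a function $d\ge0$ and the other two by $(1+k^2)^{-1}$, the sum over $k_1,k_2$ is $O(2^{-j}\int_kd)$.
\end{itemize}

Let $F(k_1,k_2,k_3)$ be equal to $\int_j^{j+1}(D\Pi_t)(k_1)(D\Pi_t)(k_2)(D\Delta_j)(k_3)\,dt$ when $|k_1|_\infty$ and $|k_2|_\infty$ exceed $2^{4j/5}$, and to zero otherwise. By $(*)$, \eqref{sums} and \eqref{Cprop}, we may use $F$ for the integrated product of propagators in both $\gamma_j$ and $\Gamma_j(p)$, with an error $O(2^{-j/5})$. Moreover
\begin{equation}\label{cont}
\int_{k_1,k_2}\ \sup_{|h_a|\le H}\big|F(k_1+h_1,k_2+h_2,k_1+k_2+h_3)-F(k_1,k_2,k_1+k_2)\big|\les2^{-j/5}.
\end{equation}
Indeed $|\nabla D(k)|\les|k|^{-3}$ for $|k|\les\Lambda$, so away from the jumps of $F$ we gain a factor $H2^{-4j/5}$. The jumps lie on the boundaries of a bounded number of cubes. A layer of width $O(H)$ around each has $\int_k(1+k^2)^{-1}\les H$, and contributes $O(H2^{-j})$ by $(*)$.

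By \eqref{cont} we may set $p=0$ in the last argument of $F$. The term $6$ of $|v|^2$ then gives $\gamma_j+O(2^{-j/5})$. Consider one of the terms \eqref{phases}, with $k_3=p$. After exchanging $k_1$ and $k_2$ if necessary, it depends on $k_1$ through $e^{i\theta\bk_1\wedge\by}$, where either $\by=\pm\bp$, or $\by=\pm\bk_2+\epsilon_2\bp$. In both cases $|\by|\le2\Lambda$.

Fix $k_2$ and suppose that $\theta|\by|\ge2\pi/H$. By \eqref{adm}, one lattice step of $\bk_1$ changes $\theta\bk_1\wedge\by$ by at most $\pi/2$. So there is a lattice vector $h=(0,\bh)$ along one of the axes, with $|h|\le H$ and $\theta\,\bh\wedge\by\in[\pi/2,\pi]$. Shifting $k_1$ by $h$ gives
\[
\Big|\int_{k_1}F(k_1,k_2,k_1+k_2)\,e^{i\theta\bk_1\wedge\by}\Big|\le\int_{k_1}\big|F(k_1+h,k_2,k_1+k_2+h)-F(k_1,k_2,k_1+k_2)\big|.
\]
By \eqref{cont} these values of $k_2$ contribute $O(2^{-j/5})$.

Suppose now that $\theta|\by|<2\pi/H$. If $\by=\pm\bk_2+\epsilon_2\bp$, this confines $\bk_2$ to a disk of bounded radius, and $(*)$ gives $O(2^{-j})$. If $\by=\pm\bp$ we bound the term by a constant. This last case requires $2^{3j/5}\les1/|\bp|$ as well as $2^j\le\Lambda$, so it occurs for $O(\ell(\bp))$ values of $j$.
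\qed

\section{Stability, Uniformly in the Volume}\label{secstab}

\subsection{The variational formula}

To work in finite dimension we choose $N$ with $2^N\ge\Lambda$. We replace $C$ by $C\Delta_{\le N}$ in $\mu_C$ and in the square bracket of \eqref{V}, and we keep $R$ and $\gamma$. Call $V^N$ and $\nu^N$ the resulting interaction and measure. As $N\to\infty$ at fixed $\Lambda$ and $L$, $V^N(\phi_{\le N})$ converges to $V(\phi)$ in $\mu_C$-probability and stays bounded below. So the moments and the Laplace transform of $\nu^N$ converge to those of $\nu_{\Lambda,L}$. All bounds below are uniform in $N$, and sums over $j$ stop at $N$. By \eqref{gtriv} we may absorb $\lambda^2\sum_{j>N}\gamma_j$ into the bounded multiplier $R$.

For $t\in[j,j+1)$ let $J=J(t)=(C\Delta_j)^{1/2}$, so that $J\les2^{-j}$. The process
\[
W(t)=\int_0^tJ\,dB
\]
has covariance $C\Pi_t$. We write $W=W(N+1)$, so that $W(j+1)=W_{\le j}$. To allow for a source we fix
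\[
f(x)=\varepsilon\cos(\bq\cdot\bx),\qquad \varepsilon\in\R,\quad|\bq|\le1,
\]
with $\bq$ in the lattice, and we study the free energy density
\[
{\cal F}(f)=-L^{-3}\log\E\,e^{-L^3V^N(W+f)}.
\]

A \emph{drift} is a real process $u(t)$, progressively measurable for a filtration in which $B$ is a Brownian motion, such that $\int\|u\|_2^2\,dt$ and $\|Z\|_4$ are finite, where
\[
Z=f+\int_0^{N+1}Ju\,dt .
\]
Since the shells are disjoint, $Z_{\le j}$ is known at time $j+1$. We use the formula of Bou\'e and Dupuis \cite{BD}, in the form
\begin{equation}\label{BD}
{\cal F}(f)=\min_u\ {\cal J}(u),\qquad {\cal J}(u)=\E\,V^N(W+Z)+\frac12\int\|u\|_2^2\,dt .
\end{equation}
Moreover, for $f=0$ there is a minimizer for which $W+Z$ has law $\nu^N$. Both statements follow from the Gibbs variational principle and two facts due to F\"ollmer, see \cite[Section 2]{Le}. The relative entropy of the law of $B+\int u\,dt$ with respect to Wiener measure is at most $\frac12L^3\int\|u\|_2^2dt$. And every law of finite relative entropy is obtained in this way with equality. We apply the second fact to the bounded density proportional to $e^{-L^3V^N(W+f)}$. The corresponding $Z$ has moments of all orders, since $W$ and $W+Z$ do.

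\subsection{Wick powers}

The Wick cube, and the Wick square viewed as a symmetric operator, are
\begin{align*}
\X(t)&=W(t)^3-T[C\Pi_t]\,W(t),\\
\Q(t)g&=W(t)^2g+W(t)\,g\,W(t)+g\,W(t)^2-T[C\Pi_t]\,g .
\end{align*}
Both are martingales in $t$, being Wick polynomials of $W(t)$. We also put $Y=\int J^2\X(t)\,dt$, which lies in the third Wiener chaos. Let $t\in[j,j+1]$ and $r<\infty$. From \eqref{sums}, H\"older's inequality and Lemma \ref{hyper} we get
\begin{equation}\label{gauss}
\|W(t)\|_r\les2^{j/2},\qquad\|\X(t)\|_r\les2^{3j/2},\qquad\|J^2\X(t)\|_r+\|Y_j\|_r\les2^{-j/2}.
\end{equation}
For any random $g$, H\"older's inequality with exponents $12,12,3$ gives
\begin{equation}\label{Qb}
\|\Q(t)g\|_2\les2^j\|g\|_3 .
\end{equation}

With $i=i(j)$ we split $W(t)=W_{\le i}+W'(t)$. The field $W'(t)$ has covariance $C'_t$, and it is independent of everything known at time $i+1$, in particular of $W_{\le i}$ and $Z_{\le i}$. Expanding the Wick powers gives
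\[
\X(t)=\sum_{a=0}^3\X^{(a)}(t),\qquad \Q(t)=\sum_{b=0}^2\Q^{(b)}(t),
\]
where the superscript is the degree in $W_{\le i}$, and each term is Wick ordered in both fields. Thus $\X^{(a)}$ and $\Q^{(b)}$ are homogeneous Wick polynomials of degrees $3-a$ and $2-b$ in $W'(t)$, and $\X^{(1)}=\Q^{(0)}W_{\le i}$. In the bounds above each factor $W_{\le i}$, contracted or not, counts for $2^{i/2}$ instead of $2^{j/2}$. Since $2^{(i-j)/2}\le2^{-j/5}$, we obtain
\begin{equation}\label{split}
\|J^2\X^{(a)}(t)\|_r\les2^{-j/2-aj/5},\qquad\|\Q^{(b)}(t)g\|_2\les2^{j-bj/5}\|g\|_3 .
\end{equation}
Finally
\[
\Q^{(0)}e_p=\frac12\sum_{k_1,k_2}v(k_1,k_2,p):\!\hat W'(k_1)\hat W'(k_2)\!:\,e_{k_1+k_2+p},
\]
so Wick's theorem identifies the following operator with a multiplier:
\begin{equation}\label{Gam}
\int_j^{j+1}\E\big[\Q^{(0)}(t)\,J^2\,\Q^{(0)}(t)\big]\,dt=\Gamma_j .
\end{equation}

\subsection{The main estimate}

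Given a drift $u$, we define for $t\in[j,j+1)$
\[
w(t)=u(t)+\lambda J\X(t),\qquad A(t)=J\,\Q(t)Z_{<j},\qquad\rho(t)=w(t)+\lambda A(t).
\]
Then
\[
Z=-\lambda Y+K,\qquad K=f+\int Jw\,dt .
\]
The size of the drift is measured by
\[
M=1+\varepsilon^4+\|Z\|_4^4+\int\|\rho\|_2^2\,dt .
\]

\begin{lemma}\label{reg}
For every drift,
\begin{gather}
\|Z_{\le j}\|_4+\|K_j\|_4\les M^{1/4},\qquad\|K_j\|_2\les2^{-j}M^{1/2},\label{r1}\\
\|Z_j\|_3+\|K_j\|_3\les2^{-j/3}M^{1/3},\qquad\|K_j\|_{16/7}\les2^{-3j/4}M^{7/16},\label{r2}\\
\|(1+\Sigma)^{1/2}(Z-f)_j\|_2\les2^{j/2}M^{1/2}.\label{r3}
\end{gather}
\end{lemma}

\prf
The first bound follows from Lemma \ref{riesz} and \eqref{gauss}. It contains the second one for $j=0$. By \eqref{Qb} we then have $\|A(t)\|_2\les M^{1/4}$, hence $\int_j^{j+1}\|w\|_2^2dt\les M$. As $J\les2^{-j}$, this gives the second bound for $j\ge1$. Interpolation between the exponents $2$ and $4$ gives \eqref{r2} for $K_j$, and \eqref{gauss} gives it for $Z_j$. Finally $\int_j^{j+1}\|u\|_2^2dt\les M+2^j$, and $(1+\Sigma)^{1/2}J\les1$ by \eqref{Cprop}. This proves \eqref{r3}.
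\qed

\begin{proposition}\label{main}
There is a number ${\cal E}$, which depends on the cutoffs but not on $u$ or $f$, such that for every drift
\[
\Big|{\cal J}(u)-{\cal E}-\frac\lambda4\|Z\|_4^4-\frac12\int\|\rho\|_2^2\,dt\Big|\les M^{15/16}+\varepsilon^2\ell(\bq).
\]
\end{proposition}

\prf
We write $\doteq$ for equality up to a term independent of $u$ and $f$. With $\X$ and $\Q$ taken at time $N+1$, the expansion of \eqref{V} is
\begin{align*}
\E\,V^N(W+Z)\doteq{}&\lambda\la\X,Z\ra+\frac\lambda2\la Z,\Q Z\ra+\lambda\la W,Z^3\ra+\frac\lambda4\|Z\|_4^4\\
&+\la W,(R+\lambda^2\gamma)Z\ra+\frac12\la Z,(R+\lambda^2\gamma)Z\ra .
\end{align*}
We use the martingale property in the first three terms. It gives $\la\X,Z\ra=\int\la J\X(t),u\ra dt$, so that
\[
\lambda\la\X,Z\ra+\frac12\int\|u\|_2^2\,dt\doteq\frac12\int\|w\|_2^2\,dt .
\]
Since $Z_{<j}$ is known at time $j$, telescoping over the shells gives
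\begin{align*}
\frac12\la Z,\Q Z\ra&=\sum_j\Big[\la Z_j,\Q(j+1)Z_{<j}\ra+\frac12\la Z_j,\Q(j+1)Z_j\ra\Big],\\
\la W,Z^3\ra&=\sum_j\la W_{\le j},Z_{\le j}^3-Z_{<j}^3\ra .
\end{align*}
Here $\la Z_j,\Q(j+1)Z_{<j}\ra=\int_j^{j+1}\la u,A\ra dt$, and
\[
\frac12\|w\|_2^2+\lambda\la u,A\ra=\frac12\|\rho\|_2^2-\frac{\lambda^2}2\|A\|_2^2-\lambda^2\la J\X(t),A\ra .
\]
Collecting terms we obtain
\begin{align*}
{\cal J}(u)\doteq{}&\frac\lambda4\|Z\|_4^4+\frac12\int\|\rho\|_2^2\,dt+\la W,RK\ra+\frac12\la Z,RZ\ra\\
&+\sum_j\Big(\frac\lambda2\,{\rm I}_j+\lambda\,{\rm II}_j+\frac{\lambda^2}2\,{\rm III}_j+\lambda^2\,{\rm IV}_j\Big),
\end{align*}
where
\begin{align*}
{\rm I}_j&=\la K_j,\Q(j+1)(K_j-2\lambda Y_j)\ra,\\
{\rm II}_j&=\la W_{\le j},Z_{\le j}^3-Z_{<j}^3\ra,\\
{\rm III}_j&=\gamma_j\|Z\|_2^2-\int_j^{j+1}\|J\Q(t)Z_{<j}\|_2^2\,dt,\\
{\rm IV}_j&=\gamma_j\la W,K\ra-\int_j^{j+1}\la\Q(t)J^2\X(t),K_{<j}\ra\,dt .
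\end{align*}
The terms which were dropped involve only $W$ and $Y$. We bound the others with Lemma \ref{reg}.

\medskip\noindent{\it The terms with $R$, and ${\rm I}_j$.}
We have $\|W_j\|_2\|K_j\|_2\les2^{-j/2}M^{1/2}$ and $\|Z\|_2^2\le M^{1/2}$. So the two terms with $R$ are $O(M^{1/2})$. By \eqref{Qb},
\[
|{\rm I}_j|\les2^{-j}M^{1/2}\cdot2^j\cdot2^{-j/3}M^{1/3}=2^{-j/3}M^{5/6}.
\]

\medskip\noindent{\it The term ${\rm II}_j$.}
We write
\[
Z_{\le j}^3-Z_{<j}^3=Z_jZ_{\le j}^2+Z_{<j}Z_jZ_{\le j}+Z_{<j}^2Z_j
\]
and substitute $Z_j=K_j-\lambda Y_j$ in the three displayed factors $Z_j$. By H\"older's inequality with exponents $16,16/7,4,4$, the terms with $K_j$ are $O(2^{-j/4}M^{15/16})$.

For the terms with $Y_j$ we use the exponents $6,6,3,3$, and $\|W_{\le j}\|_6\|Y_j\|_6\les1$. By \eqref{r2}, for every $j'\ge i$,
\begin{equation}\label{tail}
\|Z_{\le j'}\|_3\les M^{1/3},\qquad\|Z_{\le j'}-Z_{\le i}\|_3\les2^{-j/5}M^{1/3}.
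\end{equation}
We replace $Z_{\le j}$ and $Z_{<j}$ by $Z_{\le i}$, then $W_{\le j}$ by $W'(j+1)$, and $Y_j$ by $\int_j^{j+1}J^2\X^{(0)}(t)dt$. By \eqref{split} and \eqref{tail} the error is $O(2^{-j/5}M^{2/3})$. The two new Gaussian polynomials are independent of $Z_{\le i}$, and they lie in the first and in the third chaos. So the new expectation is zero.

\medskip\noindent{\it The term ${\rm III}_j$.}
By \eqref{Qb}, \eqref{split} and \eqref{tail}, we may replace $Z$ and $Z_{<j}$ by $Z_{\le i}$, and $\Q(t)$ by $\Q^{(0)}(t)$, with an error $O(2^{-j/5}M^{2/3})$. Independence and \eqref{Gam} then give
\[
{\rm III}_j=\la Z_{\le i},(\gamma_j-\Gamma_j)Z_{\le i}\ra+O(2^{-j/5}M^{2/3}).
\]

\medskip\noindent{\it The term ${\rm IV}_j$.}
First, $\la W,K\ra=\la W_{\le i},K_{\le i}\ra+O(2^{-i/2}M^{1/2})$. Next $\|\Q(t)J^2\X(t)\|_2\les2^{j/2}$, so replacing $K_{<j}$ by $K_{\le i}$ costs $O(2^{j/2-i}M^{1/2})=O(2^{-j/10}M^{1/2})$. We can now condition on the past at time $i+1$. The conditional expectation of $\Q^{(b)}J^2\X^{(a)}$ vanishes unless the two degrees in $W'(t)$ agree, that is unless $a=b+1$. The term $b=0$ gives $\Gamma_jW_{\le i}$ after integration in $t$, by \eqref{Gam}. The two other terms have $a+b\ge3$, so by \eqref{split} their norm $\|\cdot\|_2$ is $O(2^{j/2-3j/5})$. Hence
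\[
{\rm IV}_j=\la W_{\le i},(\gamma_j-\Gamma_j)K_{\le i}\ra+O(2^{-j/10}M^{1/2}).
\]

\medskip\noindent{\it The non-planar sunsets.}
All the errors are summable in $j$. What is left is
\[
\frac{\lambda^2}2\la Z,\Xi Z\ra+\lambda^2\la W,\Xi K\ra,\qquad\Xi=\sum_j(\gamma_j-\Gamma_j)\Delta_{\le i(j)} .
\]
The multiplier $\Xi$ is not cancelled by any counterterm, but it is dominated by the non-planar tadpole. Indeed all the fields here are supported in $|\bp|\le\Lambda$, where Lemma \ref{sunset} and \eqref{tadb} give $|\Xi|\les\ell\les(1+\Sigma)^{1/4}$. By \eqref{sums}, $\|\Xi W_j\|_2\les2^{j/2}$, so $\la W,\Xi K\ra=O(M^{1/2})$. For $g=(Z-f)_j$, H\"older's inequality in momentum space, \eqref{r2} and \eqref{r3} give
\[
\la g,\ell g\ra\les\|(1+\Sigma)^{1/2}g\|_2^{1/2}\,\|g\|_2^{3/2}\les2^{-j/4}M^{3/4}.
\]
Summing over the orthogonal shells, $|\la Z,\Xi Z\ra|\les M^{3/4}+\varepsilon^2\ell(\bq)$.
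\qed

\subsection{A trial drift}

\begin{lemma}\label{trial}
There is a drift with $M\les1+\varepsilon^4$.
\end{lemma}

\prf
We take $w(t)=-\lambda J\Q(t)Z_{\le i(j)}$ for $t\in[j,j+1)$. This means $Z_0=f-\lambda Y_0$ and, for $j\ge1$,
\[
Z_j=-\lambda Y_j-\lambda\int_j^{j+1}J^2\Q(t)Z_{\le i(j)}\,dt .
\]
Since $i(j)<j$ this defines $Z$ recursively. Each step raises the degree in $B$ by two, and $i(j)<3j/5$. So the degree of $Z_j$ is $O(\log(2+j))$.

The recursion is linear. Its solution is therefore the sum of three solutions of definite momentum, generated by $-\lambda Y$ and by the two exponentials in $f$. Let $Z'$ be one of them and $a_j=\sum_{j'\le j}\|Z'_{j'}\|_4$. Then $a_0\les1+|\varepsilon|$. By \eqref{gauss} and \eqref{Qb}, $\|Z'_j\|_2\les2^{-j/2}(1+a_{j-1})$ for $j\ge1$. Lemma \ref{hyper} converts this into a bound on $\|Z'_j\|_4$, at the cost of a fixed power of $2+j$. Hence
\[
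a_j-a_{j-1}\les2^{-j/3}(1+a_{j-1}).
\]
It follows that $a_j\les1+|\varepsilon|$, and then $\|Z_j\|_4\les2^{-j/3}(1+|\varepsilon|)$. Finally $\rho(t)=\lambda J\Q(t)(Z_{<j}-Z_{\le i})$, so $\|\rho(t)\|_2\les2^{-j/5}(1+|\varepsilon|)$ by \eqref{Qb}.
\qed

\begin{proposition}[Stability]\label{stab}
We have
\begin{equation}\label{free}
|{\cal F}(f)-{\cal F}(0)|\les1+\varepsilon^4+\varepsilon^2\ell(\bq).
\end{equation}
Moreover $\nu^N$ is the law of $W+Z$, where $Z=-\lambda Y+K$ satisfies the bounds of Lemma \ref{reg} with $f=0$ and $M\les1$.
\end{proposition}

\prf
By \eqref{BD}, Proposition \ref{main} and Lemma \ref{trial}, ${\cal F}(f)-{\cal E}$ is at most a constant times the right side of \eqref{free}. Since $15/16<1$, Proposition \ref{main} also gives constants $c,c'>0$ such that for every drift
\[
{\cal J}(u)-{\cal E}\ge cM-c'\big(1+\varepsilon^4+\varepsilon^2\ell(\bq)\big).
\]
The two bounds, for $f$ and for $0$, give \eqref{free}. Applied to the minimizer for $f=0$ they give $M\les1$.
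\qed

\section{Removal of the Cutoffs}\label{seclim}

In this section $\phi=W+Z$ is the field of Proposition \ref{stab}. The bounds on its moments are uniform in $N$, so they hold for $\nu_{\Lambda,L}$.

\subsection{Tightness and reflection positivity}

By \eqref{gauss} and \eqref{r1}, $\|\phi_{\le j}\|_4\les2^{j/2}$. Let $\xi$ be a Schwartz function. A smooth partition of unity writes $\hat\xi=\sum_{n\in{\mathbb Z}^3}\hat\xi_n$, with $\hat\xi_n$ supported within distance $2$ of $n$. Choose a lattice momentum $\bq_n$ within distance $1$ of the spatial part of $n$. Then $\hat\xi_n(p)=e^{-\theta|\bp-\bq_n|^2/4}\hat\zeta_n(p)$, and
\[
\int_{\R^3}|\zeta_n|\le(1+|n|)^{-5}\,|\xi|_{\cal S}
\]
for a fixed Schwartz seminorm $|\cdot|_{\cal S}$. The convolution $\xi_n*\phi$ only involves $\phi_{\le j}$ with $2^j\les1+|n|$. Lemma \ref{berezin}, Young's inequality and the translation invariance of $\nu^N$ give
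\[
\big(\E\,|(\xi_n*\phi)(0)|^4\big)^{1/4}\les(1+|n|)^{-9/2}|\xi|_{\cal S}.
\]
Summing over $n$, we find that $(\int\phi(\xi)^4d\nu_{\Lambda,L})^{1/4}$ is bounded by a Schwartz seminorm of $\xi$, uniformly in the cutoffs.

Expanding $\phi$ in Hermite functions, we conclude that the measures are tight in a Hilbert space ${\cal S}_{-k}\subset{\cal S}'$ of the Hermite scale. We may therefore assume that convergence to $\nu$ holds in this space. The bound on fourth moments passes to $\nu$ by Fatou's lemma. It also makes $\phi(\xi)^2$ uniformly integrable, so the spectral measures $S_{\Lambda,L}=\sum_p\E|\hat\phi(p)|^2\delta_p$ converge vaguely to $S$.

The three invariances in Theorem \ref{thmA}(a) hold for $\nu_{\Lambda,L}$ and pass to the limit. Under $\mu_D$ the real spatial modes are independent periodic Ornstein-Uhlenbeck processes, because the cutoff $\chi$ does not involve $p_0$. So $\mu_D$ is reflection positive for $x_0\to-x_0$ and the half $0\le x_0\le L/2$. The interaction in \eqref{model} is local in time, so the density is a bounded function of this half times its reflection. Hence $\nu_{\Lambda,L}$ is reflection positive. The corresponding inequalities for linear combinations of the functions $e^{i\phi(\xi)}$, with $\xi$ compactly supported in $x_0>0$, pass to the limit. This proves (a).

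\subsection{The two-point function}

The fields $W$ and $Y$ lie in orthogonal chaoses, so
\[
\E|\hat\phi(p)|^2-L^{-3}C(p)=2\,{\rm Re}\,\E\,\overline{\hat W(p)}\hat K(p)+\E|\hat Z(p)|^2 .
\]
Since $\|K_j\|_2\les2^{-j}$ and $\|Y_j\|_2\les2^{-j/2}$, this gives
\begin{equation}\label{tv}
\sum_p\Delta_j(p)\,\big|\E|\hat\phi(p)|^2-L^{-3}C(p)\big|\le2\|W_j\|_2\|K_j\|_2+\|Z_j\|_2^2\les2^{-j/2}.
\end{equation}
With \eqref{Cprop} we see that $S_{\Lambda,L}-L^{-3}\sum_pD(p)\delta_p$ has bounded total variation. Its vague limit is then a finite signed measure, which proves (b).

By \eqref{sums} and \eqref{r3}, $\|(1+\Sigma)^{1/2}\phi_j\|_2^2\les2^j$. Hence by \eqref{tadb}
\[
\int_{|p|\le 2s}\frac{dS_{\Lambda,L}(p)}{|\bp|+\delta}\les s\qquad\hbox{for }s\ge1,\ \delta\ge\Lambda^{-1}.
\]
We let $\Lambda\to\infty$ and then $\delta\to0$, and obtain \eqref{irb}. Finally
\[
s\int\phi(\xi^{(s)})^2d\nu=\int|\hat\xi_0(p_0)|^2\;s|\bp|\,|\hat\xi_1(s\bp)|^2\;\frac{dS(p)}{|\bp|}
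\]
tends to zero by \eqref{irb} and dominated convergence. This proves (d).

\subsection{The four-point function}

Let $\psi\ge0$ be a smooth even function, not identically zero, with compact support in $\{1/2<|p|_\infty<1,\ \bp\ne0\}$. For $j\ge1$ put $\psi_j=\psi(2^{-j}\cdot)$ and $\Phi=\psi_j\phi$. The real number $(\Phi\star\Phi)(0)$ is the pairing of $\phi\otimes\phi$ with the Schwartz function whose Fourier transform is $\psi_j(p)\psi_j(k)\cos(\frac\theta2\bp\wedge\bk)$. It is thus a continuous function on ${\cal S}_{-k}$. For a translation-invariant measure $\mu$ with spectral measure $S_\mu$ we set
\begin{align*}
{\cal G}_j(S_\mu)&=\iint\big(2+\cos(\theta\,\bp\wedge\bk)\big)\,\psi_j(p)^2\psi_j(k)^2\,dS_\mu(p)\,dS_\mu(k),\\
\kappa_j(\mu)&=\int\big[(\Phi\star\Phi)(0)\big]^2d\mu-{\cal G}_j(S_\mu).
\end{align*}
By Wick's theorem, $\kappa_j(\mu)=0$ if $\mu$ is centered and Gaussian.

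For $\nu^N$ the first term of $\kappa_j$ is $\E\,\tau(\Phi^4)$. Write $\Phi=U+z$ with $U=\psi_jW$ and $z=\psi_jZ_j$. The multiplier $\psi_j$ is an integral of translations against a measure of fixed total variation, so it is bounded for every norm $\|\cdot\|_r$. Thus
\[
\|U\|_r\les2^{j/2},\qquad\|z\|_3\les2^{-j/3},\qquad\|z\|_4\les1,\qquad\|\psi_jK\|_2\les2^{-j}.
\]
By H\"older's inequality, the terms of $\E\,\tau(\Phi^4)$ with at least two factors $z$ are $O(2^{j/2})$, and so is $\la U^3,\psi_jK\ra$. The term $\E\,\tau(U^4)$ is ${\cal G}_j$ evaluated on the spectral measure of $W$. By \eqref{tv} it differs from ${\cal G}_j(S_{\nu^N})$ by $O(2^j2^{-j/2})$. Therefore
\[
\kappa_j(\nu^N)=-4\lambda\la U^3,\psi_jY\ra+O(2^{j/2}).
\]
In the remaining expectation the three factors $U$ are contracted with the three fields of $\X(t)$, and each contraction carries a factor $t-j$. With $k_4=k_1+k_2+k_3$, Wick's theorem gives for $N\ge j$
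\[
4\la U^3,\psi_jY\ra=\frac16\int_{k_1,k_2,k_3}|v(k_1,k_2,k_3)|^2\prod_{a=1}^4(\psi_jC)(k_a).
\]

At fixed $j$, as $\Lambda\to\infty$, this Riemann sum converges to the corresponding integral with the propagator $(p^2+1+\lambda\Sigma_\infty)^{-1}$, by Lemma \ref{tad}. We rescale the momenta by $2^j$ and let $j\to\infty$. Each term \eqref{phases} becomes the exponential of $i\theta4^j$ times a nonzero quadratic form. Its integral tends to zero by the Riemann-Lebesgue lemma, because a nonconstant polynomial maps integrable densities to integrable densities. So the integral is $(c_\psi+o(1))2^j$, where
\[
c_\psi=\int\frac{d^3k_1\,d^3k_2\,d^3k_3}{(2\pi)^9}\prod_{a=1}^4\frac{\psi(k_a)}{k_a^2}>0 .
\]
Along the sequence defining $\nu$ the term ${\cal G}_j$ converges, and Fatou's lemma applies to the first term of $\kappa_j$. Hence
\[
\limsup_{j\to\infty}\ 2^{-j}\kappa_j(\nu)\le-\lambda c_\psi<0 .
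\]
Since $\nu$ is centered, it is not Gaussian. This proves (c) and completes the proof of Theorem \ref{thmA}.
\qed

\subsection{The response to a source}

We now prove Theorem \ref{thmB}. Let $h=b\cos(\bq\cdot\bx)$, with $\bq$ in the lattice and $|\bq|\le1$. Let $f=Ch$, so that $\varepsilon=b\,C(0,\bq)$. Translating the Gaussian measure by $f$ gives
\[
L^{-3}\log\int e^{L^3\tau(h\phi)}d\nu^N=\frac12\tau(h\,Ch)+{\cal F}(0)-{\cal F}(f).
\]
By \eqref{free}, after $N\to\infty$,
\begin{equation}\label{Pfin}
\Big|P_{\Lambda,L}(b,\bq)-\frac12\tau(h\,Ch)\Big|\les1+\varepsilon^4+\varepsilon^2\ell(\bq).
\end{equation}
For $\bq\ne0$ we have $\frac12\tau(h\,Ch)=b^2C(0,\bq)/4$. Along the sequence of the theorem, Lemma \ref{tad} gives
\[
C(0,\bq_n)\ \longrightarrow\ \frac1{\bq^2+1+\lambda\Sigma_\infty(\bq)}=\frac{4\pi\theta}\lambda|\bq|+O(|\bq|^2).
\]
Inserting this in \eqref{Pfin} proves \eqref{resp}.

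For $\bq=0$ we have $C(0)\les\Lambda^{-1}$ by \eqref{tadb} and \eqref{Cprop}, and $\ell(0)=\log(2+\Lambda)$. So \eqref{Pfin} gives $P_{\Lambda,L}(\Lambda^{1/2},0)\les1$. The function $b\mapsto P_{\Lambda,L}(b,0)$ is convex, even and zero at the origin. Hence $0\le P_{\Lambda,L}(b,0)\les|b|\Lambda^{-1/2}$ for $|b|\le\Lambda^{1/2}$.
\qed

Theorem \ref{thmA}(d) shows that any atom of $S$, that is any long-range order of the field, must sit at a nonzero spatial momentum. Whether such striped order does occur for very negative $m^2$, as predicted in \cite{GS} and observed in \cite{BHN}, remains open. So does the uniqueness of the limit at weak coupling.

\begin{thebibliography}{99}

\bibitem{BG} N. Barashkov and M. Gubinelli, A variational method for $\Phi^4_3$, Duke Math. J. {\bf169} (2020) 3339.

\bibitem{BHN} W. Bietenholz, F. Hofheinz and J. Nishimura, Phase diagram and dispersion relation of the non-commutative $\lambda\phi^4$ model in $d=3$, JHEP {\bf06} (2004) 042.

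\bibitem{BD} M. Bou\'e and P. Dupuis, A variational representation for certain functionals of Brownian motion, Ann. Probab. {\bf26} (1998) 1641.

\bibitem{CR} I. Chepelev and R. Roiban, Convergence theorem for non-commutative Feynman graphs and renormalization, JHEP {\bf03} (2001) 001.

\bibitem{DN} M. R. Douglas and N. A. Nekrasov, Noncommutative field theory, Rev. Mod. Phys. {\bf73} (2001) 977.

\bibitem{Filk} T. Filk, Divergencies in a field theory on quantum space, Phys. Lett. B {\bf376} (1996) 53.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer, Infrared bounds, phase transitions and continuous symmetry breaking, Commun. Math. Phys. {\bf50} (1976) 79.

\bibitem{GJ73} J. Glimm and A. Jaffe, Positivity of the $\phi^4_3$ Hamiltonian, Fortschr. Phys. {\bf21} (1973) 327.

\bibitem{GJ} J. Glimm and A. Jaffe, {\it Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer, 1987.

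\bibitem{GP} L. Griguolo and M. Pietroni, Hard noncommutative loops resummation, Phys. Rev. Lett. {\bf88} (2002) 071601.

\bibitem{GHW} H. Grosse, A. Hock and R. Wulkenhaar, Solution of the self-dual $\Phi^4$ QFT-model on four-dimensional Moyal space, arXiv:1908.04543.

\bibitem{GW} H. Grosse and R. Wulkenhaar, Renormalisation of $\phi^4$-theory on noncommutative $\R^4$ in the matrix base, Commun. Math. Phys. {\bf256} (2005) 305.

\bibitem{GH} M. Gubinelli and M. Hofmanov\'a, A PDE construction of the Euclidean $\Phi^4_3$ quantum field theory, Commun. Math. Phys. {\bf384} (2021) 1.

\bibitem{GS} S. S. Gubser and S. L. Sondhi, Phase structure of non-commutative scalar field theories, Nucl. Phys. B {\bf605} (2001) 395.

\bibitem{GMRT} R. Gurau, J. Magnen, V. Rivasseau and A. Tanasa, A translation-invariant renormalizable non-commutative scalar model, Commun. Math. Phys. {\bf287} (2009) 275.

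\bibitem{HM} K. Hersent and F. Mercati, UV/IR mixing as an artifact of non-covariant quantisation, arXiv:2606.17964.

\bibitem{Ja} S. Janson, {\it Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{KRTW} T. Krajewski, V. Rivasseau, A. Tanasa and Z. Wang, Topological graph polynomials and quantum field theory, Part I: Heat kernel theories, arXiv:0811.0186.

\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, Ann. Inst. H. Poincar\'e Probab. Statist. {\bf49} (2013) 885.

\bibitem{MVS} S. Minwalla, M. Van Raamsdonk and N. Seiberg, Noncommutative perturbative dynamics, JHEP {\bf02} (2000) 020.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, in {\it Handbook of the Geometry of Banach Spaces}, vol. 2, North-Holland, 2003.

\bibitem{SWW} C. Song, H. Weber and R. Wulkenhaar, Stochastic quantization of $\lambda\phi^4_2$-theory in 2-d Moyal space, arXiv:2502.02355.

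\bibitem{Wang} Z. Wang, Constructive renormalization of the 2-dimensional Grosse-Wulkenhaar model, Ann. Henri Poincar\'e {\bf19} (2018) 2435.

\end{thebibliography}

\end{document}
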